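\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}\def\A{{\mathbb A}}
\def\cO{{\mathcal O}}\def\cV{{\mathcal V}}\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}\def\cP{{\mathcal P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Pic}{Pic}

\title{A freeness criterion for iterated polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37F80, 20M05}
\keywords{compositional independence, free semigroup, Tits alternative, B\"ottcher coordinate, common zeros}

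\begin{document}

\begin{abstract}
Let $f$ and $g$ be nonlinear polynomial maps of $\C^n$, $n\geq3$, with algebraically independent leading forms. Suppose that $f$ is not homogeneous and that its dynamics at infinity satisfies two irreducibility conditions. We show that $f$ and $g$ generate a free semigroup unless $f^a\circ g^b=f^c$ for some positive integers $a,b,c$. The maps need not be regular or proper. We also prove the Tits alternative for all semigroups of dominant triangular polynomial maps, and we answer a question of Hsia and Tucker for expanding skew products over a primitive base of dimension at least two that are not products.
\end{abstract}

\maketitle

\section{Introduction}

Two dominant rational self-maps $f$ and $g$ of a complex variety are \emph{compositionally independent} if distinct words in $f$ and $g$ define distinct maps, and \emph{compositionally dependent} otherwise. We write $fg$ for $f\circ g$ and $\langle f,g\rangle$ for the semigroup they generate. A finitely generated semigroup has \emph{polynomial growth} if the words of length at most $r$ in its generators give $O(r^\kappa)$ elements for some $\kappa$. It has \emph{linear growth} if one can take $\kappa=1$.

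Hsia and Tucker \cite[Question 19]{HT17} asked whether, for independent $f$ and $g$, the common zeros of $f^m-c$ and $g^m-c$ lie in a proper subvariety. Noytaptim and Zhong \cite{NZ24} settled several cases. They identified the main obstacle in general as the lack of a usable test for independence. The following question asks for such a test. Its second part is the Tits alternative, raised in higher dimension by Bell, Huang, Peng and Tucker \cite{BHPT}.

\begin{quest}\label{q:main}
Which pairs of dominant maps are compositionally dependent? Does a finitely generated semigroup of dominant maps with no independent pair have polynomial growth?
\end{quest}

On $\P^1$, dependent maps of degree at least two have the same preperiodic points, by Beaumont's sharpening \cite{Be25} of \cite{BHPT}. Apart from special maps, they then satisfy a relation $f^ag^b=f^c$ by Levin and Przytycki \cite{LP97}. The results closest to ours are the following.

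\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Maps & Result & Reference\\
\hline
rational functions on $\P^1$ & Tits alternative & \cite{BHPT}\\
regular skew products on $\A^2$ & free subsemigroups, common zeros & \cite{NZ24}\\
regular polynomial maps on $\A^2$ & Tits alternative, relations, & \cite{Zh26}\\
& common zeros &\\
\hline
\end{tabular}
\end{center}

All these maps are polarized. The proofs rely on canonical heights or equilibrium measures, and in the end on theorems in one variable. Our approach to Question \ref{q:main} is algebraic and needs neither.

Let $\cP_n$ be the semigroup of polynomial maps $f:\C^n\to\C^n$ whose homogeneous part $F$ of top degree satisfies $\det DF\not\equiv0$. Equivalently, the components of $F$ are algebraically independent. Then $F$ induces a dominant rational self-map $\bar f$ of $\P^{n-1}$, and every such map arises in this way. A \emph{cone} is an irreducible homogeneous hypersurface of $\C^n$, and a cone $C'$ is a \emph{preimage} of a cone $C$ if $\overline{F(C')}=C$. A dominant rational self-map of a variety $Y$ is \emph{primitive} if it preserves no fibration. This means that its pullback maps no field $\C\subset L\subset\C(Y)$ with $0<\trdeg L<\dim Y$ into itself.

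\begin{thm}\label{thm:main}
Let $n\geq3$, and let $f\in\cP_n$ have degree at least two and top-degree part $F$. Assume that
\begin{enumerate}
\item[(a)] $f$ is not conjugate to $F$ by a translation;
\item[(b)] $\bar f$ is primitive;
\item[(c)] every component of $\{\det DF=0\}$ has infinitely many iterated preimages.
\end{enumerate}
Then for every $g\in\cP_n$ of degree at least two, the following are equivalent:
\begin{enumerate}
\item $f$ and $g$ are compositionally dependent;
\item $\langle f,g\rangle$ has linear growth;
\item $f^ag^b=f^c$ for some positive integers $a,b,c$.
\end{enumerate}
Moreover, every finitely generated subsemigroup of $\cP_n$ containing $f$ has linear growth or contains an independent pair.
\end{thm}

When $\bar f$ is a morphism, (c) holds unless some hypersurface contains its own preimage. In general $\bar f$ may have points of indeterminacy and may contract hypersurfaces. In Example \ref{ex:cremona} it is a Cremona transformation, and $f$ is neither proper nor of large topological degree. Some hypothesis on $f$ is needed, since the power maps of degrees two and three commute.

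A dominant map $(f_1,\dots,f_n)$ is \emph{triangular} if $f_i\in\C(x_1,\dots,x_{i-1})[x_i]$ for each $i$. This class contains the polynomial skew products, with no condition on degrees or leading coefficients. For it, the Tits alternative holds without exception.

\begin{thm}\label{thm:triangular}
In every dimension, a finitely generated semigroup of triangular maps has polynomial growth or contains an independent pair.
\end{thm}

We next return to common zeros. A polynomial map $f$ is \emph{expanding} if some iterate satisfies $\|f^k(x)\|\geq\|x\|^2$ for all large $x\in\C^n$. By a \emph{skew product} we mean a polynomial map $(p(y),q(y,z))$ of $\A^{n-1}\times\A^1$ such that $q$, as a polynomial in $z$, has degree at least two and constant leading coefficient. It is \emph{split} if conjugating by a polynomial map $(y,z+\beta(y))$ makes $q$ independent of $y$.

\begin{thm}\label{thm:zeros}
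Let $n\geq3$, and let $f=(p,q)$ and $g$ be compositionally independent expanding skew products over $\overline\Q$. Suppose that $p$ is primitive and that $f$ is not split. Let $c$ be an endomorphism of $\A^n_{\overline\Q}$ that is not an iterate of $f$ or of $g$. Then the points $x\in\A^n(\overline\Q)$ with
$$f^m(x)=g^{m'}(x)=c(x)\quad\text{for some }m,m'\geq1$$
are not Zariski dense.
\end{thm}

The proof of Theorem \ref{thm:main} uses only that the hyperplane at infinity is a superattracting divisor $D$. It has four steps.
\begin{enumerate}
\item[\textbf{(I)}] The map $f$ determines a formal vector field $\theta_f$ along $D$, whose coefficients are rational on $D$. Dependent maps have the same field.
\item[\textbf{(II)}] The coefficients have poles along infinitely many divisors of $D$. Sorted by the order at which they first appear, these divisors have pullbacks that depend essentially only on the degree of the map.
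\item[\textbf{(III)}] Hence any two words of the same degree agree on a subfield of finite index in the function field of $D$.
\item[\textbf{(IV)}] A single relation makes this subfield independent of the words. This bounds the number of maps of each degree.
\end{enumerate}

In one variable, step (I) is the B\"ottcher coordinate argument of Jiang and Zieve used in the arXiv version of \cite{BHPT}; see also \cite{Hi26}. Buff, Epstein and Koch \cite{BEK12} expressed B\"ottcher coordinates through vector fields. For regular maps, $\theta_f$ is the formal counterpart of the stable disks of Bedford and Jonsson \cite{BJ00}. Y.~Zhang \cite{Zh26} used the pole of their first-order term to show that a general regular map is determined by its degree and equilibrium measure. Step (III) adapts Jouanolou's argument as used by Cantat \cite{Ca10}. The new point is to use the poles of all orders, which replaces any rigidity theorem for the maps induced on $D$.

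In the notation of \S\ref{sec:divisor}, the four steps prove the following statement about rational maps.

\begin{thm}\label{thm:general}
Let $\dim X\geq3$ and let $f\in\End(X,D)$ with $e(f)\geq2$. Suppose that $\bar f$ is primitive and that $\theta_f$ has infinitely many polar divisors. Then the conclusions of Theorem \ref{thm:main} hold with $\End(X,D)$ in place of $\cP_n$ and $e$ in place of the degree.
\end{thm}

We do not settle Question \ref{q:main} or the question of Hsia and Tucker in general. In particular, the poles give no information about homogeneous maps, for which there are none.

\section{Dynamics along a superattracting divisor}\label{sec:divisor}

\subsection{Leading parts}
Let $X$ be a complex variety of dimension $n$, and let $D$ be a prime divisor not contained in its singular locus. Denote by $\End(X,D)$ the monoid of dominant rational maps $s:X\dashrightarrow X$ for which there is an integer $e(s)\geq1$ with
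$$\ord_D(s^*\varphi)=e(s)\ord_D(\varphi)\quad\text{for all }\varphi\in\C(X)^*.$$
Such a map induces a dominant rational self-map $\bar s$ of $D$, and $e$ is multiplicative.

We only ever consider finitely many generators. We may therefore work over a finitely generated field $k\subset\C$ over which they, $X$ and $D$ are defined. Put $K=k(D)$. Then $k$ is algebraically closed in $K$ and contains finitely many roots of unity.

Choose a smooth affine open set $U\subset X$ with \'etale coordinates $t,y_1,\dots,y_{n-1}$ such that $D^\circ=D\cap U$ is nonempty and defined by $t=0$. These coordinates identify the completion of $\cO_{X,D}$ with $K[[t]]$. For a prime divisor $E$ of $D^\circ$, they identify the $t$-adic completion of $\cO_{X,E}$ with $\cO_E[[t]]$, where $\cO_E=\cO_{D,E}$.

Write $s^*t=a_st^{e(s)}+\cdots$ with $a_s\in K^*$. The \emph{leading part} of $s$ is the map
$$s^0(y,t)=\bigl(\bar s(y),\,a_s(y)t^{e(s)}\bigr)$$
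of $D\times\A^1$. It describes the action of $s$ on the graded ring $K[t]$, so $s\mapsto s^0$ is a homomorphism.

\subsection{Euler vector fields}
Put $\partial_0=t\,\partial/\partial t$ and $\partial_i=\partial/\partial y_i$. Let $\cV$ be the free $K[[t]]$-module on $\partial_0,\dots,\partial_{n-1}$, and let $\ord$ be its $t$-adic order. For $s\in\End(X,D)$ with $e=e(s)$, consider the matrix $J_s$ with rows
$$\bigl(\partial_i(s^*t)/s^*t,\ \partial_i(s^*y_1),\ \dots,\ \partial_i(s^*y_{n-1})\bigr),\qquad 0\leq i<n.$$
Modulo $t$, its first row is $(e,0,\dots,0)$ and its lower right block is the Jacobian matrix of $\bar s$. Thus $J_s\in\mathrm{GL}_n(K[[t]])$. It follows that every $\theta\in\cV$ has a unique pullback $s^*\theta\in\cV$ satisfying
$$(s^*\theta)(s^*\varphi)=s^*(\theta\varphi)\quad\text{for all }\varphi\in K[[t]].$$
The fields $s^*\partial_i$ form a basis of $\cV$, so
\begin{equation}\label{eq:ord}
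\ord(s^*\theta)=e\ord(\theta).
\end{equation}
For $\xi\in\mathrm{Der}_k(K)$ and $b\in K$, evaluation on $s^*t$ and the $s^*y_j$ gives
\begin{equation}\label{eq:lead}
e\,s^*\bigl(t^m(\xi+b\partial_0)\bigr)\equiv a_s^mt^{em}\Bigl(e\,\bar s^*\xi+\Bigl(\bar s^*b-\frac{(\bar s^*\xi)(a_s)}{a_s}\Bigr)\partial_0\Bigr)\pmod{t^{em+1}\cV}.
\end{equation}

Set $T_s=e(s)s^*$, so that $T_{uv}=T_vT_u$. By \eqref{eq:lead}, $T_s$ preserves the complete ultrametric space $\cE=\partial_0+t\cV$. By \eqref{eq:ord} it is injective, and it is a contraction of $\cE$ when $e(s)\geq2$.

\begin{defn}
If $e(f)\geq2$, the \emph{Euler field} $\theta_f$ is the unique fixed point of $T_f$ in $\cE$. We say that $s$ \emph{fixes} $\theta$ if $T_s\theta=\theta$.
\end{defn}

\subsection{A free semigroup criterion}
Dominant maps cancel on the right, and a map with $e\geq2$ is not the identity. Hence two maps $f,g$ with $e(f),e(g)\geq2$ are dependent if and only if
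\begin{equation}\label{eq:rel}
uf=vg\quad\text{for some }u,v\in\langle f,g\rangle\cup\{\mathrm{id}\}.
\end{equation}

\begin{prop}\label{prop:criterion}
Let $f\in\End(X,D)$ with $e(f)\geq2$.
\begin{enumerate}
\item If $e(g)\geq2$ and $f,g$ are dependent, then $\theta_f=\theta_g$.
\item If a subsemigroup $S\subset\End(X,D)$ contains $f$ and has no independent pair, then every element of $S$ fixes $\theta_f$.
\item If $s$ and $s'$ fix $\theta_f$ and have the same leading part, then $s=s'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $m=\ord(\theta_f-\theta_g)$ is finite. Note that $m\geq1$. Let $B$ be the ball $\theta_f+t^m\cV=\theta_g+t^m\cV$. By \eqref{eq:ord},
$$T_fB\subset\theta_f+t^{2m}\cV,\qquad T_gB\subset\theta_g+t^{2m}\cV.$$
These are disjoint subsets of $B$. Since $T_{uf}B\subset T_fB$ and $T_{vg}B\subset T_gB$, no relation \eqref{eq:rel} holds.

(2) For $s\in S$, part (1) gives $\theta_{sf}=\theta_f$. Thus $T_fT_s\theta_f=T_f\theta_f$, and $T_f$ is injective.

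(3) The derivation $\theta=\theta_f$ acts on $t^jK[[t]]/t^{j+1}K[[t]]$ as multiplication by $j$. So for $\varphi\in K$ and $j\geq0$ there is a series $w=\varphi t^j+\cdots$ with $\theta w=jw$. Put $e=e(s)=e(s')$. Then
$$\theta(s^*w)=e\,(s^*\theta)(s^*w)=ej\,s^*w,$$
and likewise for $s'$. The difference $s^*w-s'^*w$ has order greater than $ej$ and is killed by $\theta-ej$, so it is zero. Finite sums of such series $w$ are dense in $K[[t]]$. Hence $s^*=s'^*$.
\end{proof}

\section{Poles of the Euler field}\label{sec:poles}

\subsection{Polar divisors}
Fix $f\in\End(X,D)$ with $e(f)\geq2$, and write
$$\theta=\theta_f=\partial_0+\sum_{m\geq1}t^m\theta_m,\qquad\theta_m=\xi_m+b_m\partial_0,$$
with $\xi_m\in\mathrm{Der}_k(K)$ and $b_m\in K$. A prime divisor $E$ of $D^\circ$ is \emph{polar} if some $\theta_m$ has a pole along $E$. Let $m(E)$ be the least such $m$, and put $m(E)=\infty$ if there is none.

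Whether there are infinitely many polar divisors does not depend on $k$ or on the coordinates. We assume it throughout this section. Each divisor
$$Z_m=\sum_{m(E)=m}E$$
is a finite sum, so the set $M=\{m:Z_m\neq0\}$ is infinite.

For $s\in\End(X,D)$, choose a dense open set $W_s\subset D^\circ$ at whose points $s$ is a morphism to $U$, the function $s^*t/t^{e(s)}$ is a unit, and $\bar s$ is \'etale. All but finitely many prime divisors of $D^\circ$ meet $W_s$.

\begin{lem}\label{lem:poles}
Suppose that $s$ fixes $\theta$, and put $e=e(s)$. Let $E$ be a prime divisor meeting $W_s$, and let $E'$ be its image under $\bar s$. Then $m(E)=e\,m(E')$. If $m=m(E')$ is finite, then
\begin{equation}\label{eq:polarpart}
\theta_{em}-a_s^m\Bigl(e\,\bar s^*\xi_m+\Bigl(\bar s^*b_m-\frac{(\bar s^*\xi_m)(a_s)}{a_s}\Bigr)\partial_0\Bigr)
\end{equation}
is regular along $E$.
\end{lem}

\begin{proof}
By the choice of $W_s$, the map $s^*$ sends $\cO_{E'}[[t]]$ into $\cO_E[[t]]$, and $J_s\in\mathrm{GL}_n(\cO_E[[t]])$. Hence $T_s$ sends fields whose coefficients are all regular along $E'$ to fields whose coefficients are all regular along $E$. This settles the case $m(E')=\infty$.

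Otherwise, apply this remark to $\partial_0+\sum_{j<m}t^j\theta_j$. The equation $\theta=T_s\theta$, with \eqref{eq:ord} and \eqref{eq:lead}, shows that $\theta_j$ for $j<em$ and the field \eqref{eq:polarpart} are regular along $E$. Now $a_s$ is a unit along $E$ and $\bar s$ is \'etale there. So the term subtracted in \eqref{eq:polarpart} has a pole along $E$, and therefore $\theta_{em}$ has one too.
\end{proof}

\begin{lem}\label{lem:degrees}
If $s$ fixes $\theta$, then $e(s)$ and $e(f)$ are multiplicatively dependent.
\end{lem}

\begin{proof}
We may assume $e(s)\geq2$. For large $m\in M$, the components of $Z_m$ meet $W_s$, so $m/e(s)\in M$ by Lemma \ref{lem:poles}. Thus $M$ lies in finitely many geometric progressions of ratio $e(s)$. The same holds for $e(f)$. As $M$ is infinite, a progression of the first kind shares two terms with one of the second.
\end{proof}

\subsection{Functions supported on polar divisors}
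We use two finiteness theorems \cite[Chapter 2, \S7]{La83}. First, the units on a variety over any field form a finitely generated group modulo those algebraic over that field. Second, a smooth affine variety over a finitely generated field has finitely generated Picard group.

By the second, we may shrink $U$ so that $\Pic D^\circ=0$. For $m\in M$ choose an equation $\psi_m\in\cO(D^\circ)$ of $Z_m$, and put $\psi_m=1$ for $m\notin M$. The $\psi_m$ with $m\in M$ form a basis of a free abelian group $\Psi\subset K^*$ of infinite rank.

Call a subgroup $\Psi'\subset\Psi$ \emph{large} if $\Psi/\Psi'$ is finitely generated. Finite intersections of large subgroups are large, and so are their preimages under endomorphisms of $\Psi$. Choose a large subgroup $\Psi_0$ for which $\trdeg_k k(\Psi_0)$ is minimal, and let $K_0$ be the algebraic closure of $k(\Psi_0)$ in $K$. Then
\begin{equation}\label{eq:large}
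[K_0:k(\Psi')]<\infty\quad\text{for every large }\Psi'\subset\Psi_0.
\end{equation}
Also $\trdeg_kK_0\geq1$, because $\Psi_0$ contains a nonconstant function.

\begin{prop}\label{prop:agree}
Let $s$ and $s'$ fix $\theta$.
\begin{enumerate}
\item We have $\bar s^*K_0\subset K_0$.
\item If $e(s)=e(s')$, then $\bar s^*$ and $\bar s'^*$ agree on a large subgroup of $\Psi_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $e=e(s)$, and let $\tau_e$ be the endomorphism of $\Psi$ given by $\psi_m\mapsto\psi_{em}$ for $m\in M$. By Lemma \ref{lem:poles}, $\bar s^*\psi_m$ and $\psi_{em}$ have the same divisor on $W_s$. So $\psi\mapsto\bar s^*\psi/\tau_e\psi$ is a homomorphism from $\Psi$ to the finitely generated group $\cO(W_s)^*/k^*$. Its kernel $\Psi_s$ is large.

(1) The map $\bar s^*$ sends the large subgroup $\Psi_0\cap\Psi_s\cap\tau_e^{-1}\Psi_0$ into $k^*\Psi_0$. Now use \eqref{eq:large}.

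(2) On $\Psi'=\Psi_0\cap\Psi_s\cap\Psi_{s'}$ we have $\bar s'^*\psi=\lambda(\psi)\bar s^*\psi$ for a homomorphism $\lambda:\Psi'\to k^*$. It suffices to show that $\lambda$ has finitely generated image.

The map $\sigma=(\bar s^*)^{-1}\bar s'^*$ is an automorphism of $k(\Psi')$ with $\sigma\psi=\lambda(\psi)\psi$. This field is generated by finitely many elements $\varphi_1,\dots,\varphi_r\in\Psi'$. Let $\Gamma$ be the group generated by the $\lambda(\varphi_i)$. Given $\psi\in\Psi'$, write $\psi A=B$ with nonzero $A,B\in k[\varphi_1,\dots,\varphi_r]$. Both $A$ and $B$ are sums of eigenvectors of $\sigma$ with eigenvalues in $\Gamma$. Comparing eigencomponents gives $\lambda(\psi)\in\Gamma$.
\end{proof}

\begin{lem}\label{lem:scalars}
Assume $\trdeg_kK_0\geq2$. If $s$ and $s'$ fix $\theta$, with $\bar s=\bar s'$ and $e(s)=e(s')$, then $a_{s'}/a_s$ is a root of unity in $k$.
\end{lem}

\begin{proof}
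Put $\rho=a_{s'}/a_s$ and $e=e(s)$. Let $E$ be a polar divisor meeting $W_s\cap W_{s'}$, let $E'$ be its image, and put $m=m(E')=m(E)/e$. Subtract the fields \eqref{eq:polarpart} for $s$ and $s'$. If $\xi_m$ has a pole along $E'$, we use that $(a_s^m-a_{s'}^m)\bar s^*\xi_m$ is regular along $E$. If it does not, then $b_m$ has a pole along $E'$, and $(a_s^m-a_{s'}^m)\bar s^*b_m$ is regular along $E$. In both cases $\rho^m=1$ on $E$. This proves the lemma if $\rho\in k$.

Suppose that $\rho\notin k$, so that $\rho$ is transcendental over $k$. Let $W\subset D^\circ$ be a dense affine open set on which $\rho$ is regular. For large $j\in M$, the zeros of $\psi_j$ on $W$ lie in $\{\rho^{j/e}=1\}$. Thus $\psi_j$ is a unit on the generic fiber of $\rho:W\to\A^1$. By the unit theorem over $k(\rho)$, some large subgroup of $\Psi$ consists of elements algebraic over $k(\rho)$. The minimality of $\Psi_0$ gives $\trdeg_kK_0\leq1$, a contradiction.
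\end{proof}

\subsection{From one relation to linear growth}

\begin{prop}\label{prop:bounded}
Assume that $\dim X\geq3$ and that $\bar f$ is primitive. Let $S$ be generated by $g_1=f,g_2,\dots,g_r\in\End(X,D)$, where $e(g_i)\geq2$ and each pair $f,g_i$ is dependent. Then the fibers of $e$ on $S$ have bounded cardinality.
\end{prop}

\begin{proof}
By Proposition \ref{prop:criterion}(1), $S$ fixes $\theta$. By Proposition \ref{prop:agree}(1) and primitivity, $K_0=K$. Lemma \ref{lem:degrees} lets us write $e(s)=e_0^{\chi(s)}$, where the positive integers $\chi(g_i)$ have greatest common divisor one. The sets $S_\ell=\{s\in S:\chi(s)=\ell\}$ are finite, and they are nonempty for large $\ell$.

By \eqref{eq:rel} there are relations $u_if=v_ig_i$. Put $\ell_i=\chi(u_if)$, and choose $N$ such that $S_{\ell-\ell_i}\neq\emptyset$ for all $i$ and all $\ell>N$. By Proposition \ref{prop:agree}(2) and \eqref{eq:large}, there is a subfield $L\subset K$ of finite index such that, for each $\ell\leq N$, all the maps $\bar s^*$ with $s\in S_\ell$ agree on $L$.

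We show by induction that this holds for every $\ell$. Let $\ell>N$. An element of $S_\ell$ has the form $wg_i$ with $w\in S_{\ell-\chi(g_i)}$, and it acts on $K$ by $\bar g_i^*\bar w^*$. By induction, the restriction of this map to $L$ depends only on $i$. For $z\in S_{\ell-\ell_i}$, the equality $zu_if=zv_ig_i$ shows that the indices $1$ and $i$ give the same restriction. This completes the induction.

An embedding $L\to K$ has at most $[K:L]$ extensions to $K$. So $S_\ell$ induces at most $[K:L]$ maps on $D$. By Lemma \ref{lem:scalars} and Proposition \ref{prop:criterion}(3), the number of elements of $S_\ell$ inducing a given map is at most the number of roots of unity in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Each of (2) and (3) clearly implies (1). Assume (1). With the notation above, a word of length at most $r$ has $\chi=O(r)$, so Proposition \ref{prop:bounded} gives (2). Next, choose iterates $u$ of $f$ and $v$ of $g$ with $e(u)=e(v)$. For large $\ell$, two of the maps $u^iv^{\ell-i}$ with $1\leq i\leq\ell$ coincide. Cancelling on the right gives $u^iv^{j-i}=u^j$ with $1\leq i<j$, which is (3).

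Finally, let $S$ be finitely generated, contain $f$, and have no independent pair. Adjoin the identity to $S$. By Proposition \ref{prop:criterion}(2), $S$ fixes $\theta$. Let $S_0=\{s\in S:e(s)=1\}$, which is generated by those generators of $S$ that lie in it. By Proposition \ref{prop:agree}(2), $S_0$ acts trivially on a subfield of finite index in $K$. By Lemma \ref{lem:scalars} and Proposition \ref{prop:criterion}(3), it is therefore finite.

The semigroup $S\setminus S_0$ is then generated by the finitely many maps $ugv$, where $u,v\in S_0$ and $g$ is a generator with $e(g)\geq2$. Proposition \ref{prop:bounded} applies to it, and $S$ has linear growth.
\end{proof}

\section{Polynomial maps with independent leading forms}

Let $f\in\cP_n$ have degree $d$. Since $F$ is dominant, $\deg(P\circ f)=d\deg P$ for every polynomial $P$. So $f\in\End(\P^n,D)$ with $e(f)=d$, where $D$ is the hyperplane at infinity.

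The completion of the function field along $D$ consists of series of homogeneous rational functions of decreasing degrees. In the coordinates $t=1/x_1$ and $y_i=x_{i+1}/x_1$ we have $\partial_0=-\sum_jx_j\,\partial/\partial x_j$ and $\partial_i=x_1\,\partial/\partial x_{i+1}$. For $d\geq2$, the components of $-\theta_f$ in the basis $\partial/\partial x_j$ therefore form a vector
$$\Theta=x+\sum_{m\geq1}\Theta_m,\qquad\Theta_m\text{ homogeneous of degree }1-m.$$
The fixed point equation reads
\begin{equation}\label{eq:euler}
Df\cdot\Theta=d\,\Theta\circ f.
\end{equation}
Call a cone \emph{polar} if some $\Theta_m$ has a pole along it. Apart from $\{x_1=0\}$, polar cones correspond to polar divisors of $\theta_f$.

\begin{lem}\label{lem:cones}
Let $f\in\cP_n$ have degree $d\geq2$.
\begin{enumerate}
\item If $f$ is not conjugate to $F$ by a translation, then some component of $\{\det DF=0\}$ is polar.
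\item Every preimage of a polar cone is polar.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If no cone is polar, then every $\Theta_m$ is a polynomial, so $\Theta=x-b$ for some $b\in\C^n$. By \eqref{eq:euler}, the map $f(x+b)-b$ satisfies Euler's identity in degree $d$. It therefore equals $F$, contrary to the hypothesis.

So let $m$ be minimal such that $\Theta_m$ has a pole, say along $C$. Suppose that $\det DF$ does not vanish on $C$. Then all homogeneous terms of $(Df)^{-1}$ are regular along $C$, and they have degree at most $1-d$. By the minimality of $m$, the terms of $\Theta\circ f$ of degree greater than $d(1-m)$ are polynomials. Hence the terms of $\Theta=d\,(Df)^{-1}\,\Theta\circ f$ of degree greater than $1-dm$ are regular along $C$. One of them is $\Theta_m$, a contradiction.

(2) Let $\overline{F(C')}=C$, and let $\Theta_m$ be the first term with a pole along $C$. If a form $B$ does not vanish on $C$, then $B\circ F$ does not vanish on $C'$. So all homogeneous terms of $1/(B\circ f)$ are regular along $C'$, and the same follows for $\Theta_j\circ f$ when $j<m$. Up to a term regular along $C'$, the part of degree $d(1-m)$ of $\Theta\circ f$ is thus $\Theta_m\circ F$, which has a pole along $C'$. Since $Df$ is polynomial, \eqref{eq:euler} shows that $C'$ is polar.
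\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (a), (c) and Lemma \ref{lem:cones}, the field $\theta_f$ has infinitely many polar divisors. By (b), Theorem \ref{thm:general} applies.
\end{proof}

\begin{ex}\label{ex:cremona}
Let $A$ be an invertible $3\times3$ matrix with positive entries, let $b\in\C^3$ be nonzero, and put
$$f(x_1,x_2,x_3)=A\,(x_2x_3,\ x_3x_1,\ x_1x_2)^{\mathsf T}+b.$$
Conjugation by a nonzero translation creates linear terms, so (a) holds. The birational map $\bar f$ contracts its critical curves, the coordinate lines, to points with positive coordinates. The orbits of these points stay positive, so they never meet the coordinate lines, which contain the points of indeterminacy. Hence $\deg\bar f^j=2^j$, which gives (b) by \cite{DF01}. For the same reason, the pullback of a coordinate line by $\bar f^j$ has no contracted component. It is therefore an irreducible curve of degree $2^j$, which gives (c).

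The map $f$ contracts three planes. Its topological degree and its first dynamical degree both equal two.
\end{ex}

\section{Tits' alternative for triangular maps}

\begin{defn}
A semigroup is \emph{tame} if it has a homomorphism to a virtually nilpotent group whose fibers have bounded cardinality.
\end{defn}

A finitely generated tame semigroup has polynomial growth, since finitely generated virtually nilpotent groups do \cite{Wo68}. In this section we adjoin the identity to all semigroups. The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem:ore}
Let $S$ be a monoid of dominant rational maps with no independent pair. Then any two elements of $S$ have a common left multiple, and there is a homomorphism $\pi$ from $S$ to a group $G$ such that
\begin{enumerate}
\item $\pi(u)=\pi(v)$ if and only if $wu=wv$ for some $w\in S$;
\item finitely many elements of $G$ can always be written as $\pi(u)^{-1}\pi(v_i)$ with a common $u$;
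\item every homomorphism from $S$ to a group factors through $\pi$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:solvable}
Let $G$ be a virtually solvable group, and let $T\subset G$ be a finitely generated submonoid with $G=T^{-1}T$. If $T$ contains no free semigroup on two generators, then $G$ is virtually nilpotent.
\end{lem}

\begin{prop}\label{prop:models}
Let $S$ be a finitely generated monoid of dominant rational self-maps of $Y\times\A^1$ with no independent pair. Suppose that either
\begin{enumerate}
\item[(i)] every $s\in S$ has the form $(\bar s(y),a_s(y)z^{e(s)})$ with $e(s)\geq1$; or
\item[(ii)] every $s\in S$ has the form $(\bar s(y),a_s(y)z+b_s(y))$, in which case we put $e(s)=1$.
\end{enumerate}
If $\bar S=\{\bar s:s\in S\}$ is tame, then so is $S$.
\end{prop}

\begin{proof}
Work over a finitely generated field $k$. Put $K=k(Y)$, and let $\omega$ be the number of roots of unity in $K$. Let $\pi:S\to G$ and $\bar\pi:\bar S\to\bar G$ be given by Lemma \ref{lem:ore}.

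Take a homomorphism from $\bar S$ to a virtually nilpotent group with fibers of size at most $B$. It factors through $\bar\pi$, so the fibers of $\bar\pi$ have size at most $B$. By Lemma \ref{lem:ore}(2), its kernel on $\bar G$ has at most $B$ elements. So $\bar G$ is virtually solvable.

Let $H$ be the kernel of the homomorphism $G\to\bar G\times\Q^*$ induced by $s\mapsto(\bar\pi(\bar s),e(s))$. By Lemma \ref{lem:ore}(1) and (2), finitely many elements of $H$ can be written as $\pi(u)^{-1}\pi(v_i)$ with $\bar v_i=\bar u$ and $e(v_i)=e(u)$. For such a pair $(u,v)$ define
$$\gamma(u,v)=\begin{cases}(a_v/a_u)^{1/e(u)}\in K^*\otimes\Q&\text{in case (i)},\\[2pt](a_uz+b_u)^{-1}\circ(a_vz+b_v)\in\mathrm{Aff}_1(K)&\text{in case (ii)}.\end{cases}$$
Then $\gamma(wu,wv)=\gamma(u,v)$ for $w\in S$, and $\gamma(u,v)\gamma(v,v')=\gamma(u,v')$. Two pairs representing the same element of $H$ become equal after multiplying each on the left. Thus $\gamma$ is a homomorphism from $H$ to a solvable group.

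If $\gamma(u,v)=1$, then $a_v/a_u$ is a root of unity in case (i), and $v=u$ in case (ii). So for each $u$ there are at most $\omega$ such $v$. It follows that $\ker\gamma$ is finite, and that the fibers of $\pi$ have size at most $B\omega$. Hence $G$ is virtually solvable. Lemma \ref{lem:solvable}, applied to $T=\pi(S)$, shows that it is virtually nilpotent.
\end{proof}

\begin{thm}\label{thm:ascent}
Let $S\subset\End(X,D)$ be finitely generated and contain a map $f$ with $e(f)\geq2$. If the semigroup induced on $D$ is tame, then $S$ is tame or contains an independent pair.
\end{thm}

\begin{proof}
If $S$ has no independent pair, then $s\mapsto s^0$ is injective on $S$ by Proposition \ref{prop:criterion}(2) and (3). Apply case (i) of Proposition \ref{prop:models} to its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangular}]
Let $S$ have no independent pair. We show by induction on $n$ that $S$ is tame, the case $n=0$ being trivial. The semigroup induced on the first $n-1$ coordinates is a quotient of $S$. So it has no independent pair, and it is tame by induction.

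If the last component of every element of $S$ has degree one in $x_n$, apply case (ii) of Proposition \ref{prop:models}. Otherwise apply Theorem \ref{thm:ascent} with $X=\A^{n-1}\times\P^1$ and $D=\A^{n-1}\times\{\infty\}$, for which $e$ is the degree of the last component in $x_n$.
\end{proof}

\section{Common zeros of skew products}

\subsection{B\"ottcher series}
Let $f=(p,q)$ be a skew product over $\overline\Q$ with $q=az^d+\cdots$. Write $f^j=(p^j,q_j)$, and let $a_j$ be the leading coefficient of $q_j$. The series $(q_j/a_j)^{1/d^j}$ converge $z^{-1}$-adically to the \emph{B\"ottcher series}
$$\phi_f=z+b_0+b_1z^{-1}+\cdots,\qquad b_i\in\overline\Q[y],$$
which satisfies $\phi_f\circ f=a\phi_f^d$. Its coefficients take over the role that the polar divisors played in \S\ref{sec:poles}.

\begin{prop}\label{prop:bottcher}
Let $n\geq3$, and let $f=(p,q)$ and $g$ be dominant skew products with $\phi_f=\phi_g$. If $p$ is primitive and $f$ is not split, then $f$ and $g$ are dependent.
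\end{prop}

\begin{proof}
Put $\phi=\phi_f$. After conjugating by $(y,z+b_0(y))$ we may assume $b_0=0$. Let $s=(\bar s,q_s)\in\langle f,g\rangle$, with $q_s=a_sz^e+\cdots$. Then
$$q_s+\sum_{j\geq1}(b_j\circ\bar s)\,q_s^{-j}=a_s\phi^e.$$
So $q_s/a_s$ is the polynomial part of $\phi^e$. Comparing the remaining terms gives
\begin{equation}\label{eq:coeff}
b_j\circ\bar s=a_s^{j+1}B_{j,e}(b_1,b_2,\dots),
\end{equation}
where the polynomial $B_{j,e}$ depends only on $j$ and $e$. If $z$ has weight $1$ and $b_i$ has weight $i+1$, then $B_{j,e}$ is homogeneous of weight $e(j+1)$.

Let $K_1=\C(b_1,b_2,\dots)$, and let $K_0$ be generated by the Laurent monomials of weight zero in the nonzero $b_i$. Both fields are stable under $p^*$ by \eqref{eq:coeff}. If all the $b_i$ were constant, $q$ would not depend on $y$. So primitivity gives $\trdeg K_1=n-1\geq2$. As $\trdeg K_0\geq\trdeg K_1-1\geq1$, primitivity also shows that $K_0$ has finite index in $\C(y)$.

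By \eqref{eq:coeff}, the restriction of $\bar s^*$ to $K_0$ depends only on $e$. So $e$ determines $\bar s$ up to $[\C(y):K_0]$ choices. Fix $j$ with $b_j\neq0$. Given $e$ and $\bar s$, equation \eqref{eq:coeff} leaves at most $j+1$ values for $a_s$, and $a_s$ determines $q_s$. Thus boundedly many elements of $\langle f,g\rangle$ have a given $e$. Since the $2^\ell$ words of length $\ell$ in $fg$ and $gf$ all have the same $e$, two of them coincide for large $\ell$.
\end{proof}

\subsection{Small points}
Let $h$ be the absolute logarithmic Weil height. A sequence in a variety is \emph{generic} if each proper subvariety contains only finitely many of its terms.

For a nonzero polynomial $\Phi$ over a number field $k$, let $M_v(\Phi)$ be its Mahler measure if $v$ is archimedean and its Gauss norm otherwise. Put
$$m(\Phi)=\sum_v\frac{[k_v:\Q_v]}{[k:\Q]}\log M_v(\Phi).$$
The product formula gives $m(\Phi)\geq0$. We use S.~Zhang's inequality \cite[Theorem 1.10]{Zh95}, together with the fact that $m(\Phi)$ is the normalized height of the hypersurface defined by $\Phi$ \cite{DP99}.

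\begin{thm}\label{thm:zhang}
Let $\Phi$ be an absolutely irreducible polynomial in $N$ variables over a number field. Every generic sequence $(w_\nu)$ of algebraic points of $\{\Phi=0\}$ satisfies
$$\liminf_\nu h(w_\nu)\geq\frac{m(\Phi)}{N\deg\Phi}.$$
\end{thm}

Let $f$ be a polynomial map over $k$ with $\|f(x)\|\geq\|x\|^2$ for large $x\in\C^n$. Then $f$ is finite. By Liouville's theorem, the $i$-th coefficient of the characteristic polynomial of a coordinate over $k[f]$ has degree at most $i/2$. Hence at every place $v$,
\begin{equation}\label{eq:loj}
\log^+\|x\|_v\leq\tfrac12\log^+\|f(x)\|_v+C_v,
\end{equation}
with $C_v=0$ for almost all $v$.

\begin{lem}\label{lem:small}
Let $f$ be expanding and let $c$ be a polynomial map, both over $\overline\Q$. Suppose that $f^{m_\nu}(x_\nu)=c(x_\nu)$ with $x_\nu\in\A^n(\overline\Q)$ and $m_\nu\to\infty$. Then there is a constant $C_0$ such that $\limsup_\nu h(f^j(x_\nu))\leq C_0$ for all $j\geq0$.
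\end{lem}

\begin{proof}
Summing \eqref{eq:loj} for an iterate of $f$, we find constants $\eta<1$, $C$ and $C_0$ with
$$h(x)\leq C\eta^mh(f^m(x))+C_0$$
for all $x$ and $m$. Since $h(c(x))\leq(\deg c)h(x)+O(1)$, the heights $h(x_\nu)$ and $h(c(x_\nu))$ are bounded. Now apply the inequality to $f^j(x_\nu)$ with $m=m_\nu-j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zeros}}
As in \cite{HT17,NZ24}, we argue by contradiction through small points. Suppose that the common zeros are dense, and choose a generic sequence $(x_\nu)$ among them. Both exponents tend to infinity, because $c$ is not an iterate of $f$ or $g$. By Proposition \ref{prop:bottcher}, it suffices to prove that $\phi_f=\phi_g$.

Iteration changes neither these series nor the conclusion of Lemma \ref{lem:small}. So we may assume that $\|f(x)\|$ and $\|g(x)\|$ are at least $\|x\|^2$ for large $x$. Let $k\subset\C$ be a number field of definition.

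Let $\cK_f\subset\C^n$ be the compact set of points with bounded $f$-orbit. All other orbits tend to infinity. Put $G_{j,y}(z)=d^{-j}\log^+|q_j(y,z)|$. If $y,p(y),\dots,p^j(y)$ lie in a fixed ball, the usual telescoping estimate gives
\begin{equation}\label{eq:tele}
|G_{j,y}-G_{i,y}|\leq Cd^{-i}\qquad(i\leq j).
\end{equation}
Hence, if $y$ has bounded $p$-orbit, $G_{f,y}=\lim_jG_{j,y}$ exists. As in \cite{Jo99}, it is the Green function of the fiber $\cK_{f,y}$, which has connected complement, and
\begin{equation}\label{eq:green}
G_{f,y}(z)=\log|\phi_f(y,z)|+\gamma_f\quad\text{for large }z,\qquad\gamma_f=\frac{\log|a|}{d-1}.
\end{equation}

Let $\mu_j$ and $\sigma_j$ be the pullbacks by $f^j$ and $p^j$ of the Haar measures on the unit tori, normalized to mass one. Then $\mu_j=\int dd^cG_{j,y}\,d\sigma_j(y)$. By \eqref{eq:loj}, the first $j$ iterates of any point in the support of $\mu_j$ lie in a fixed ball. Along a subsequence we have $\sigma_j\to\sigma$, and then \eqref{eq:tele} gives
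$$\mu_j\longrightarrow\mu=\int dd^cG_{f,y}\,d\sigma(y).$$

\smallskip\noindent\textbf{Claim 1.} \emph{The measure $\mu$ is supported on $\cK_g$.}

Let $R$ be a coordinate of $g^l$. For large $j$ we have $|R|=O(1+\|f^j\|)$. The image of $x\mapsto(f^j(x),R(x))$ is an irreducible hypersurface of $\A^{n+1}$ defined over $k$. Its equation $\Phi$ is monic in the last variable, of some degree $\Delta$, and Liouville's theorem shows that $\deg\Phi=\Delta$. Since $\Phi$ is monic, $\log M_v(\Phi)\geq0$ for all $v$. At the given complex place, Jensen's formula gives
$$\log M_v(\Phi)=\Delta\int\log^+|R|\,d\mu_j.$$
Apply Theorem \ref{thm:zhang} to the images of the $x_\nu$, and Lemma \ref{lem:small} to $f$ and $g$. We find that the integral is bounded independently of $j$ and $l$. Therefore $\int\log^+\|g^l\|\,d\mu$ is bounded in $l$, and Fatou's lemma proves the claim.

\smallskip\noindent\textbf{Claim 2.} \emph{No nonzero $A\in k[y]$ vanishes on the support of $\sigma$.}

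Let $N_j$ be the norm of $A$ under the finite map $p^j$, and let $\delta_j$ be the topological degree of $p^j$. At the given complex place, $\delta_j^{-1}\log M_v(N_j)=\int\log|A|\,d\sigma_j$. If $A$ vanished on the support of $\sigma$, this would tend to $-\infty$ along our subsequence. At each other place, \eqref{eq:loj} bounds $\delta_j^{-1}\log M_v(N_j)$ above by a constant independent of $j$, which is zero for almost all $v$. This contradicts $m(N_j)\geq0$ and proves the claim.

\smallskip
The support of $dd^cG_{f,y}$ is the boundary of $\cK_{f,y}$. By Claim 1, for $\sigma$-almost every $y$ we get $\cK_{f,y}\subset\cK_{g,y}$, and hence $G_{f,y}\geq G_{g,y}$. By \eqref{eq:green}, $\gamma_f\geq\gamma_g$. Exchanging $f$ and $g$ gives $\gamma_f=\gamma_g$.

For such $y$, the function $G_{f,y}-G_{g,y}=\log|\phi_f/\phi_g|$ is harmonic and nonnegative near $z=\infty$, and it vanishes there. It is therefore zero, so $\phi_f(y,\cdot)=\phi_g(y,\cdot)$. Applying Claim 2 to each coefficient of $\phi_f-\phi_g$, we conclude that $\phi_f=\phi_g$. \qed

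\appendix
\section{Proofs of the semigroup lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:ore}]
Given $a,b\in S$, take two distinct words in $a$ and $b$ that define the same map, and cancel their common right end. Either we obtain $ua=vb$, or a nonempty word, say $ua$, equals the identity. In the second case $(bu)a=b$. So common left multiples exist.

Write $u\sim v$ if $wu=wv$ for some $w$. Common left multiples make this an equivalence relation, and it is compatible with multiplication on the right. If $wu=wv$ and $s\in S$, choose $w',w''$ with $w's=w''w$. Then $w'su=w'sv$, so $\sim$ is a congruence.

The quotient $S/{\sim}$ is cancellative and has common left multiples. By Ore's theorem \cite[\S1.10]{CP61}, it embeds in its group of left fractions $G$, which has the stated properties.
\end{proof}

The next proof adapts arguments of Milnor \cite{Mi68} and Rosenblatt \cite{Ro74} from groups to their generating subsemigroups.

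\begin{proof}[Proof of Lemma \ref{lem:solvable}]
Virtually polycyclic groups embed in some $\mathrm{GL}_N(\Z)$ \cite[Chapter 5]{Se83}. By Okni\'nski and Salwa \cite{OS95}, a finitely generated semigroup of invertible matrices containing no free semigroup on two generators generates a virtually nilpotent group. So it suffices to show that $G$ is virtually polycyclic.

By induction on the derived length of a solvable normal subgroup of finite index, we may assume that $G$ has an abelian normal subgroup $A$ with $G/A$ virtually nilpotent. Choose a normal subgroup $G_1\supset A$ of finite index such that $Q=G_1/A$ is torsion-free nilpotent. As $G_1$ is finitely generated and $Q$ is finitely presented, $A$ is a finitely generated $\Z[Q]$-module. We must show that $\Z[Q]\cdot a$ is a finitely generated group for each $a\in A$. We may assume $Q\neq1$.

Put $T_1=T\cap G_1$. For every finite set $B\subset G_1$ there is $v\in T_1$ with $vB\subset T_1$: take a suitable power of a common denominator of $B$. In particular some element of $T_1$ has nontrivial image in $Q$. Multiplying $v$ on the left by a power of this element, we can arrange that
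\begin{equation}\label{eq:shift}
vB\subset T_1\setminus A.
\end{equation}

Suppose that $a\in A$ and that $v$ and $va$ lie in $T_1\setminus A$. Two distinct words in $v$ and $va$ are equal. They have the same length, since $v$ has infinite order in $Q$. Their equality is a nontrivial relation $\sum_i\epsilon_i\,v^{-i}\cdot a=0$ in the module $A$, with $\epsilon_i\in\{0,\pm1\}$. Hence $\Z[v^{\pm1}]\cdot a$ is spanned by the $v^j\cdot a$ with $0\leq j\leq r$, for some $r$.

Take a central series $1=Q_0\subset Q_1\subset\dots\subset Q_N=Q$ with cyclic quotients. We show by induction on $i$ that $\Z[Q_i]\cdot a$ is finitely generated for every $a\in A$. Let $z\in G_1$ represent a generator of $Q_{i+1}/Q_i$. Apply \eqref{eq:shift} to $B=\{1,a,z,za\}$, and put $w=vz$. The previous paragraph applies to both $v$ and $w$, with a common $r$. The images of $v$ and $w$ commute modulo $Q_i$, and together with $Q_i$ they generate a group containing $Q_{i+1}$. Therefore
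$$\Z[Q_{i+1}]\cdot a\subset\sum_{j\in\Z}\ \sum_{0\leq l\leq r}\Z[Q_i]\,v^jw^l\cdot a\subset\sum_{0\leq j,l\leq r}\Z[Q_i]\,w^lv^j\cdot a.$$
The right side is finitely generated by induction.
\end{proof}

\end{document}
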